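\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\covol}{{\rm covol}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The diophantine equation $x^4+y^4=qz^p$\\ for every prime $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every prime $q$ and every prime $p>Cq^2\sqrt{\log q}$, where $C$ is absolute and effective, the equation $x^4+y^4=qz^p$ has a primitive solution if and only if $q$ is a sum of two biquadrates. For an arbitrary coefficient $q$, we show that a solution with large exponent produces a sum of two coprime biquadrates with the same prime divisors as $q$.\\
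Math. Subject Classification: 11D41, 11F11, 11F33
\end{abstract}

\section{Introduction}

Let $q$ be a positive integer and $p$ a prime. A solution in integers of
\begin{equation}\label{eq}
x^4+y^4=qz^p
\end{equation}
is called primitive if $\gcd(x,y)=1$. Suppose that $q$ is an odd prime. If $q\not\equiv1\pmod 8$, reduction modulo $q$ rules out primitive solutions. If $q=a^4+b^4$, there is a trivial solution $(a,b,1)$ for every $p$. The problem lies with the remaining primes. Dieulefait [Di] proved that there are no primitive solutions for $q=73,89,113$ and $p>13$, by eliminating the newforms of level $32q$ one at a time. He also explained why this elimination fails when $q=(2a)^4+b^2$, as happens for $q=41$. We know of no later result covering infinitely many of the remaining primes (see [RG] for a survey of such equations).

We will treat all of them: \emph{if the prime $q$ is not a sum of two biquadrates, then \eqref{eq} has no primitive solution for $p>Cq^2\sqrt{\log q}$} (Theorem \ref{primes}). This follows from a result for arbitrary $q$ (Theorem \ref{general}). The hypothesis on $q$ cannot be weakened. We do not compute $C$, and for the three primes of [Di] the range $p>13$ remains better than ours.

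The plan is to turn a solution into a trivial solution, without computing any newform. This strategy goes back to Mazur (see [Se]) and Kraus [K]. Bennett and Dahmen [BD] used it to pass from superelliptic equations to Thue--Mahler equations for Klein forms, a class that does not contain $x^4+y^4$. In these works the bound on $p$ comes from the norm of a Hecke eigenvalue, and it is exponential in the level. For instance, D\k{a}browski's bound [Db] for $x^4-y^4=qz^p$ is $(\sqrt{8q+8}+1)^{2q-2}$. We replace the norm by a determinant, in the spirit of the rationality criteria of Borel, P\'olya and Dwork, and this gives the nearly quadratic bound.

\section{From a solution to a congruence}

Let $q$ be a positive integer that is not a power of $2$. Write $R$ for the product of its odd prime divisors, put
$$N=2^{20}R,$$
and let $s$ be the number of primes dividing $N$. Until the end of Section 4 we assume that $(x,y,z)$ is a primitive solution of \eqref{eq}, that $q$ is free of $p$-th powers, and that
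\begin{equation}\label{big}
p>C(s)R^2\sqrt{\log R}
\end{equation}
with $C(s)$ sufficiently large. Constants implied by $\ll$ are effective and depend only on $s$.

Every odd prime dividing $x^4+y^4$ is $1$ modulo $8$, so $5\nmid N$. Moreover $4\nmid x^4+y^4$. Hence $z$ is odd, and $q$ is even exactly when $xy$ is odd.

Put $k=\Q(i)$ and $\gamma=x^2+iy^2$, and consider the curve
$$E=E_{x,y}:\qquad Y^2=X^3+4(1+i)xy\,X^2+2\gamma^2X .$$
This is the Darmon--Ellenberg $\Q$-curve (cf.\ [E]) attached to the identity
$$(2xy)^4+(2x^4-2y^4)^2=4(x^4+y^4)^2 .$$
It differs from the two curves considered in [Di], and is the analogue of Darmon's curve [Da] for $x^4-y^4=z^p$. Writing it as $Y^2=X^3+\alpha X^2+\beta X$, we have
$$\beta=2\gamma^2,\quad \alpha^2-4\beta=-8\bar\gamma^2,\quad c_4=32(\gamma^2-4\bar\gamma^2),\quad \Delta=-2^9\gamma^4\bar\gamma^2 .$$
No odd prime of $k$ divides both $\gamma$ and $\bar\gamma$. So at a prime above an odd $\ell$ the curve has good reduction if $\ell\nmid qz$. Otherwise it has multiplicative reduction, and the valuation of $\Delta$ is $2$ or $4$ times $\ord_\ell(qz^p)$.

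The quotient of $E$ by $(0,0)$ is $Y^2=X^3-2\alpha X^2-8\bar\gamma^2X$, which becomes the conjugate curve $\bar E$ after scaling by $1-i$. We get a $2$-isogeny $\psi:E\to\bar E$ over $k$ that multiplies the invariant differential by $1-i$, so $\bar\psi\psi=[2]$. Therefore $\Z[\sqrt2]$ acts on the Weil restriction $A$ of $E$ to $\Q$. This gives a compatible family of two-dimensional representations of $G_\Q$, with cyclotomic determinant and Frobenius traces $a_\ell\in\Z[\sqrt2]$ for $\ell\nmid 2qz$ (cf.\ [R]). We have $V_p(A)=V_p(E)\oplus\sqrt2\,V_p(E)$, and elements outside $G_k$ exchange the summands. Thus $a_\ell\in\Z$ if $\ell\equiv1\pmod4$, and $a_\ell\in\sqrt2\,\Z$ if $\ell\equiv3\pmod4$.

We will use twice the following fact about a curve $Y^2=X^3+\alpha X^2+\beta X$ over a finite field of odd characteristic:
\begin{equation}\label{four}
4\text{ divides its order}\iff\beta\text{ or }\alpha^2-4\beta\text{ is a square.}
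\end{equation}
Indeed, if one of them is a square, then the curve or its quotient by $(0,0)$ has full $2$-torsion. Conversely, if $4$ divides the order and the $2$-torsion is not full, then $(0,0)=2P$ for a rational point $P$, and $\beta=X(P)^2$.

For $\ell\equiv5\pmod8$, \eqref{four} gives $\ell+1-a_\ell\equiv2\pmod4$. For $\ell\equiv3\pmod 4$, it shows that $4$ divides $\#E(\F_{\ell^2})=(\ell+1)^2-a_\ell^2$. Hence
\begin{equation}\label{traces}
a_\ell\in4\Z\ \text{ if }\ell\equiv5\!\!\pmod8,\qquad a_\ell\in2\sqrt2\,\Z\ \text{ if }\ell\equiv3\!\!\pmod4 .
\end{equation}

The next lemma will let us tell $q$ from $2q$. This is necessary: for example, $2\cdot41=3^4+1^4$.

\begin{lema}\label{parity}
For any coprime integers $x,y$ and any odd prime $p$, the Galois group of $k_2=\Q_2(i)$ acts on $E_{x,y}[p]$ through an abelian group if and only if $xy$ is even.
\end{lema}

\begin{proof}
The property is unchanged by quadratic twists. Normalize $\ord(2)=1$. If $xy$ is even, the twist by $\gamma^{-1}$ has $\ord(\alpha)\ge7/2$ and $\beta=2$. If $xy$ is odd, the twist by $((1+i)xy)^{-1}$ has $\alpha=4$ and $\beta=2+(x^4-y^4)/(ix^2y^2)$, so $\ord(\beta-2)\ge4$. We compare these twists with the curves $(\alpha,\beta)=(0,2)$ and $(4,2)$ respectively.

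In each case we have two curves $(\alpha,\beta)$ and $(\alpha',\beta')$ with
$$\ord(\alpha),\ord(\alpha')\ge2,\qquad \ord(\beta)=\ord(\beta')=1,$$
$$\ord(\alpha'-\alpha)\ge7/2,\qquad\ord(\beta'-\beta)\ge4 .$$
Both have integral $j$-invariant and discriminant of valuation $9$. Suppose that a change of variables with $X=u^2X_1+r$ gives a good model of the first curve over some extension. Then $\ord(u)=3/4$. The roots of the $3$-division polynomial $3X^4+4\alpha X^3+6\beta X^2-\beta^2$ have valuation $1/2$, and points of order $3$ are integral on a good model. Hence $\ord(r)=1/2$. It follows that $u^{-6}((\alpha'-\alpha)X^2+(\beta'-\beta)X)$ is an integral polynomial in $X_1$. So the same change of variables gives a good model of the second curve.

By symmetry, the two curves acquire good reduction over the same extensions. By [ST, \S2], the field generated over $k_2^{\rm nr}$ by the $p$-torsion is then the same for both, and does not depend on $p$. The property in question says that this field is abelian over $k_2$. It therefore suffices to examine the $3$-torsion of the curves $(0,2)$ and $(4,2)$.

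The first has complex multiplication by $\Z[i]$, so the action is abelian. The second has complex multiplication by $\Z[\sqrt{-2}]$. Its $3$-torsion is the sum of the two eigenlines of $\sqrt{-2}$. These lines are preserved by the Galois group of $k_2(\sqrt{-2})=\Q_2(\zeta_8)$ and exchanged by the other elements. As $\zeta_3\notin\Q_2(\zeta_8)$, some element preserves both lines and has determinant $-1$. It does not commute with an element exchanging them.
\end{proof}

Fix a prime $\PP$ of $\bar\Q$ above $p$, let $\mathfrak p=\PP\cap\Z[\sqrt2]$, and let $\bar\rho$ be the representation on $A[\mathfrak p]$. Its restriction to $G_k$ is $E[p]$, up to extension of scalars.

Ellenberg [E, Prop.\ 3.2] proved the following. If a $\Q$-curve of degree $2$ over a quadratic field has reducible projective mod $p$ representation, with $p>13$, then it has potentially good reduction at all primes not dividing $6$. In our case inertia above a prime of $R$ acts on $E[p]$ by transvections, not all trivial. A line in $E[p]\otimes\bar\F_p$ stable under $G_k$ would thus be unique and defined over $\F_p$, hence fixed by the projective action of $G_\Q$. This contradicts Ellenberg's result, so \emph{$E[p]$ is an absolutely irreducible $G_k$-module}.

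By the formula for $\Delta$, the representation $\bar\rho$ is finite at $p$ and has conductor $2^eR$. Here $e\le20$, which is the bound at $2$ for any abelian surface over $\Q$ [BK]. By Serre's conjecture [Se], proved in [KW], $\bar\rho$ arises modulo $\PP$ from a newform $f$ of weight $2$, trivial character and level $2^eR$.

We now define $a_\ell$ at the other odd primes. For $\ell\mid R$ put $a_\ell=a_\ell(f)=\pm1$. For $\ell\mid z$, $\ell\nmid R$, put $a_\ell=\pm(\ell+1)$, with the plus sign when the reduction of $E$ is split. Define $F=\sum a_nt^n$ by
$$\sum_{n\ge1} a_nn^{-w}=\prod_{\ell\mid R}(1-a_\ell\ell^{-w})^{-1}\prod_{\ell\nmid N}(1-a_\ell\ell^{-w}+\ell^{1-2w})^{-1}.$$
If $\sigma(n)$ is the sum of the divisors of $n$, we have
\begin{equation}\label{cong}
|a_n|\le\sigma(n),\qquad a_n\equiv a_n(f)\pmod\PP\quad\text{for odd }n<p .
\end{equation}

\section{From a congruence to an equality}

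Our aim is to find a newform whose first eigenvalues are equal to the $a_\ell$, and not merely congruent to them.

Let $S=S_2(\Gamma_0(N))$, let $g=\dim S$, and let $\mu$ be the index of $\Gamma_0(N)$ in $\SL_2(\Z)$. Then $12g\le\mu\le2^sN$. We write $\tau=u+iv$, $t=e^{2\pi i\tau}$ and $\|H\|^2=\int_{X_0(N)}|H|^2\,du\,dv$. We use three standard facts about a form $H\in S$.

\begin{itemize}
\item[(a)] If the coefficients $a_n(H)$ with $n\le\mu/6$ are zero, or are integers, then so are all of them. The same holds for divisibility by $\PP$, when the coefficients are $\PP$-integral (Sturm [St]).
\item[(b)] For odd $j$, the series $\sum_{n\equiv j\,(8)}a_n(H)t^n$ lies in $S$. This is because $64\mid N$ and the characters modulo $8$ are real.
\item[(c)] The disc $|t|<e^{-2\pi/N}$ embeds in $X_0(N)$, and integrating over it gives $|a_n(H)|^2\le4\pi n\,e^{4\pi n/N}\|H\|^2$. Also $\|T_\ell H\|\le2\sqrt\ell\,\|H\|$ for $\ell\nmid N$.
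\end{itemize}

At first only $T_5$ will be used. Note that $a_5\in\Z$ and $|a_5|\le4$. Let $H$ have weight $2$ on $\Gamma_0(N)$, with poles at most at the cusps, and satisfy $T_5H=a_5H$. For $M\in\SL_2(\Z)$, the function $H|M$ depends only on the bottom row $\lambda=(c:d)\in\mathbb P^1(\Z/N)$. We write it as
$$H_\lambda=\sum_n b_n(\lambda)e^{2\pi in\tau/N}$$
and regard $b_n$ as a vector indexed by $\lambda$. Since
$$(T_5H)_{(c:d)}=\sum_{j=0}^4H_{(5c:d)}\big|\mat1{Nj}05+H_{(c:5d)}\big|\mat5001,$$
we have
\begin{equation}\label{rec}
a_5b_n=\Pi b_{5n}+5\,\Pi^{-1}b_{n/5},
\end{equation}
where $\Pi$ is a permutation matrix and $b_{n/5}=0$ if $5\nmid n$.

\begin{lema}\label{poles}
A meromorphic modular form $H$ of weight $2$ on $\Gamma_0(N)$ with $T_5H=a_5H$ is a cusp form.
\end{lema}

\begin{proof}
Suppose that $H$ has a pole at a point $\tau_0$ of the upper half plane. Consider the cosets $\Gamma_0(N)M$, where $M$ is a primitive integer matrix of determinant $5^m$, $m\ge0$, with lower left entry divisible by $N$. They are the vertices of the $6$-regular tree, rooted at the trivial coset. The sum of $H|M'$ over the neighbours $M'$ of $M$ is $a_5H|M$.

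Call $M$ polar if $H|M$ has a pole at $\tau_0$. If a child of a polar vertex is not polar, the relation at that child shows that one of its own children is polar. So there are at least $5^j$ polar vertices within distance $2j$ of the root.

On the other hand, the vertices at distance $m$ correspond to distinct sublattices of index $5^m$ in $\Z\tau_0+\Z$. The polar ones lie in finitely many homothety classes, since $H$ has finitely many poles on $X_0(N)$. The number of such sublattices in one class is at most the number of isogenies of degree $5^m$ between two fixed elliptic curves. This is $O(m+1)$, because the degree is a definite quadratic form of rank at most $2$. We get $5^j=O(j^2)$, which is absurd.

So \eqref{rec} applies. If the least $n$ with $b_n\ne0$ were negative, \eqref{rec} at $5n$ would give $b_n=0$. Finally, the eigenvalues of $\Pi+5\Pi^{-1}$ have the form $\zeta+5\bar\zeta$ with $|\zeta|=1$, and the only real numbers of this form are $\pm6$. Hence $b_0=0$.
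\end{proof}

Next we bound the norm of an eigenform in terms of its first coefficients. The use of Hecke relations to keep mass away from the cusps is borrowed from Soundararajan [So].

\begin{lema}\label{norm}
There is an integer $K\ge2^{s+1}$, depending only on $s$, such that every $G\in S$ with $T_5G=a_5G$ satisfies
$$\|G\|^2\ll\frac{\log N}{N}\sum_{n\le KN}|a_n(G)|^2 .$$
\end{lema}

\begin{proof}
We use the notation above for $H=G|\mat0{-1}N0$, which has the same norm and eigenvalue as $G$. Then $H_{(1:j)}(\tau)=N^{-1}G((\tau+j)/N)$. Put
$$\theta=\sum_\lambda|H_\lambda|^2,\qquad\theta_0=\sum_{j\bmod N}|H_{(1:j)}|^2 .$$
Both have period $1$, and their means at height $v$ are the decreasing functions
$$m(v)=\sum_{n\ge1}|b_n|^2e^{-4\pi nv/N},\qquad m_0(v)=\frac1N\sum_{n\ge1}|a_n(G)|^2e^{-4\pi nv/N}.$$
The measure $\theta\,du\,dv$ is invariant under $\SL_2(\Z)$. Let $\mathcal F_Y$ be the part $v\le Y$ of the standard fundamental domain, and let $Q$ be the mass of $\mathcal F_2$. Then $m(2)\le\int_1^2m\le Q$, so $\mathcal F_Y$ has mass at most $YQ$ for $Y\ge2$. Any compact set is covered by finitely many translates of some $\mathcal F_Y$. Therefore, for each $v>0$, the ratio $m(v)/Q$ is bounded in terms of $v$ alone.

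By inclusion and exclusion, for each $(c:d)$ there is a $j$ with $0\le j\le4^s$ such that $c+jd$ is prime to $N$. Hence $Q$ is at most the sum of the integrals of $\theta_0$ over the compact sets $\mat10{-j}1\mathcal F_2$. This gives $Q\ll m_0(\delta)$ for some $\delta=\delta(s)>0$. Splitting the sum at $KN$, we obtain
$$Q\ll\frac1N\sum_{n\le KN}|a_n(G)|^2+e^{-2\pi K\delta}m_0(\delta/2),$$
with a constant independent of $K$. Since $m_0(\delta/2)\le m(\delta/2)\ll Q$, the last term can be absorbed in the left side once $K$ is large in terms of $s$.

It remains to show that $\|G\|^2\ll Q\log N$. We have
$$\|G\|^2=Q+\int_2^\infty m(v)\,dv\le2Q+N\sum_{n\le N}\frac{|b_n|^2}{n}.$$
Write $a_5=2\sqrt5\cos\vartheta$ and $U_j=\sin((j+1)\vartheta)/\sin\vartheta$. For $5\nmid n$, \eqref{rec} gives
$$\frac{|b_{5^jn}|^2}{5^jn}=U_j^2\,\frac{|b_n|^2}{n}.$$
Here $U_j^2\le5$, because $|a_5|\le4$. Also $U_j^2+U_{j+1}^2\ge1/2$, because $U_j^2+U_{j+1}^2-2U_jU_{j+1}\cos\vartheta=1$. For a given $n\le N$ there are $\ll\log N$ values of $j$ with $5^jn\le N$, and two consecutive values with $N<5^jn\le25N$. Thus
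$$N\sum_{n\le N}\frac{|b_n|^2}n\ll\log N\sum_{N<n\le25N}|b_n|^2\ll m(2)\log N\le Q\log N .\qedhere$$
\end{proof}

From now on $B=KN$ and $B'=40B$. In particular $B\ge2\mu\ge24g$, and $2B'<p$ by \eqref{big}.

For $L\in\{B,B'\}$ define
$$P_L=\Big\{(c_0,\dots,c_L)\in\Z^{L+1}:\ \sum_{n=1}^Lc_na_n(H)=0\text{ for all }H\in S\Big\}.$$
This is a Euclidean lattice of rank $L+1-g$, and $P_B\subset P_{B'}$ by adding zeros. By Serre duality, each $c\in P_L\otimes\R$ determines a unique function
$$h_c=\sum_nh_nt^n=\sum_{n=0}^Lc_nt^{-n}+O(t)$$
on $X_0(N)$ with no pole outside $\infty$. These functions span $H^0(X_0(N),\mathcal O(L\infty))$, and $h_c$ has rational coefficients when $c$ is rational.

\begin{lema}\label{functions}
We have $\covol(P_L)\le L^{4g}$. If $c\in P_L$, then $h_c\in\Z((t))$. If $c\in P_L\otimes\R$, then
\begin{equation}\label{area}
\sum_{n=1}^{B'}n\,h_n^2\ll B'|c|^2 .
\end{equation}
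\end{lema}

\begin{proof}
Let $\phi$ be a newform of level $N'\mid N$. A non-zero form in $S$ has a non-zero coefficient of index at most $2g$. Applying this to the forms ${\rm Tr}(\xi\phi)$, with $\xi$ in the coefficient field, we see that the $a_m(\phi)$ with $m\le2g$ span that field. So $S$ is spanned by the integral forms
$$\sum_n{\rm Tr}\big(a_m(\phi)a_n(\phi)\big)t^{rn},\qquad m\le2g,\quad r\mid N/N' .$$
Since $|a_n(\phi)|\le2n$, the first $L$ coefficients of such a form give a vector of length at most $8g^2L^{3/2}\le L^4$. The lattice $P_L$ is the orthogonal complement of $g$ independent vectors of this kind, and Hadamard's inequality bounds its covolume.

Let $c\in P_L$, and let $b$ be the order of the pole of $h_c$. The denominators of $h_c$ are bounded, because its product with a power of the discriminant form is a modular form. Suppose that $h_c$ is not integral at a prime $\ell$, and take the least $j\ge1$ with $\ell^jt^bh_c\in\Z_\ell[[t]]$. This series has non-zero constant term, and its first unit coefficient has degree greater than $b$. By Weierstrass preparation it has more than $b$ zeros, with multiplicity, in the disc $0<|t|_\ell<1$. The Tate curve embeds this disc in $X_0(N)(\mathbb C_\ell)$, since the reciprocal of the modular invariant lies in $t+t^2\Z[[t]]$. But $h_c$ has only $b$ zeros on $X_0(N)$, a contradiction.

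Finally put $r=e^{-2\pi/N}$. By Stokes' theorem, the integral of $\frac i2dh_c\wedge d\bar h_c$ over the complement of the disc $|t|<r$ is $-\pi\sum_nnh_n^2r^{2n}$. This is non-negative, as in the classical area theorem. Hence the left side of \eqref{area} is at most $r^{-4B'}B'|c|^2$, and $r^{-4B'}=e^{320\pi K}$.
\end{proof}

We come to the main step.

\begin{prop}\label{lift}
Let $F^*=\sum_{n\ge1}e_nt^n$ have integer coefficients with $|e_n|\le\sigma(n)$ and $e_{5n}+5e_{n/5}=a_5e_n$. Suppose that some $f^*\in S$ with $\PP$-integral algebraic coefficients satisfies $a_n(f^*)\equiv e_n\pmod\PP$ for $n\le2B'$. Then there is a $G\in S$ with integer coefficients such that
$$G=F^*+O(t^{B+1}),\qquad T_5G=a_5G,\qquad G\equiv f^*\pmod\PP .$$
\end{prop}

\begin{proof}
Let $V=P_{B'}\otimes\R$, and define $\Phi:V\to V$ by
$$\langle\Phi c,c'\rangle=\text{constant term of }F^*h_ch_{c'} .$$
The constant term of $f^*h_ch_{c'}$ is zero, being the residue of a differential with only one pole. By the integrality in Lemma \ref{functions}, $\Phi$ therefore maps $P_{B'}$ into $pP_{B'}^\vee$, where $\vee$ denotes the dual lattice.

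We claim that $\Phi$ is not injective on $P_B$. Suppose that it is, and let $d=B+1-g$ be the rank of $P_B$. Then $d\ge23g$ and $d\ge B'/80$.

If $\Lambda$ is a primitive sublattice of $P_{B'}^\vee$, its orthogonal complement in $P_{B'}$ has covolume $\covol(\Lambda)\covol(P_{B'})$. This is at least $1$, because the complement consists of integer vectors. Taking for $\Lambda$ the saturation of $\Phi P_B$, we get
\begin{equation}\label{lower}
\covol(\Phi P_B)\ge p^dB'^{\,-4g}.
\end{equation}

For an upper bound, write $D(T)$ for the product of the $d$ largest singular values of a linear map $T$. It is the norm of $\bigwedge^dT$, so it is submultiplicative. We have $\Phi=J^{\mathsf T}\mathcal HJ$, where
$$Jc=(h_n)_{|n|\le B'},\qquad\mathcal H=(e_{-m-n})_{|m|,|n|\le B'},$$
and $e_n=0$ for $n\le0$. By \eqref{area}, $J$ is a map of norm $\ll1$ followed by the diagonal map with entries $1$ for $n\le0$ and $\sqrt{B'/n}$ for $n\ge1$. These entries are at least $1$, and their product is at most $e^{B'/2}$. Hence $D(J)^{1/d}\ll1$.

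The sum of the squares of the entries of $\mathcal H$ is $\ll B'\sum_{n\le2B'}\sigma(n)^2\ll N^4$. By the inequality of the arithmetic and geometric means, $D(\mathcal H)^{1/d}\ll(N^4/d)^{1/2}\ll N^{3/2}$. Now $\covol(\Phi P_B)\le D(\Phi)B^{4g}$, and comparison with \eqref{lower} gives
$$p\ll N^{3/2}B'^{\,8g/d}\ll N^{3/2+8/23}\le N^2 .$$
This contradicts \eqref{big} and proves the claim.

Take $h=h_c$ with $c\in P_B$ non-zero and $\Phi c=0$. The formal differential $F^*h\,dt/t$ pairs to zero with $H^0(\mathcal O(B'\infty))$. By Serre duality there is a differential $\eta$ on $X_0(N)$, holomorphic outside $\infty$, with $\eta=F^*h\,dt/t+O(t^{B'})\,dt$. Define $G$ by $\eta/h=G\,dt/t$. The function $h$ does not vanish at $\infty$, since it has no other pole. So $G=F^*+O(t^{B'+1})$, and the polar divisor of $G\,dt/t$ has degree at most $B$.

The correspondence $T_5$ has degree $6$. Thus the polar divisor of the differential $(T_5G-a_5G)\,dt/t$ has degree at most $7B$. By the recurrence for the $e_n$, this differential vanishes at $\infty$ to order at least $B'/5=8B$. As $B>2g-2$, it is zero. Lemma \ref{poles} shows that $G\in S$, and the other assertions follow from (a).
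\end{proof}

Let us apply this to our series. Write $F=F_1+\sqrt2F_3$, where $F_j\in\Z[[t]]$ is supported on $n\equiv j\pmod4$. Split $f_{\rm odd}=\sum_{n\text{ odd}}a_n(f)t^n$ as $f_1+\sqrt2f_3$ according to the same classes. By (b) and \eqref{cong}, Proposition \ref{lift} applies to each pair $F_j,f_j$ and gives a form $G_j$. By (a) and (b), $G_j$ is also supported on $n\equiv j\pmod4$. Put $G=G_1+\sqrt2G_3$. Then $G\equiv f_{\rm odd}\pmod\PP$, and Lemma \ref{norm} gives
$$\|G\|\ll N\sqrt{\log N}.$$

Let $\ell\le B$ be a prime not dividing $N$. Every coefficient of $T_\ell G-a_\ell G$ lies in $\Z\cup\sqrt2\,\Z$ and is divisible by $\PP$. So it is either zero or at least $p$ in absolute value. For $n\le B$, (c) shows that the $n$-th coefficient is
$$\ll\sqrt{n\ell}\,\|G\|+(\ell+1)\sigma(n)\ll N^2\sqrt{\log N}.$$
By \eqref{big} these coefficients vanish, and so $T_\ell G=a_\ell G$ by (a).

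Consider the forms in $S$ with coefficients in the localization $\Z[\sqrt2]_{\mathfrak p}$ that satisfy all these equations. They make up a free module, stable under every $T_\ell$ with $\ell\nmid N$. The reduction of $G$ is a non-zero common eigenvector, with the eigenvalues of $f$. The Deligne--Serre lemma [DS, Lemme 6.11] lifts these eigenvalues inside the module. We obtain a newform $\varphi$ of level dividing $N$ and trivial character, which gives rise to $\bar\rho$ and satisfies
$$a_\ell(\varphi)=a_\ell\qquad\text{for all primes }\ell\le B,\ \ell\nmid N .$$
As $\bar\rho$ is ramified at each $\ell\mid R$, the odd part of the level is $R$, and $a_\ell(\varphi)=\pm1$ for these $\ell$.

We claim that
\begin{equation}\label{shape}
a_n(\varphi)\in\begin{cases}\Z&\text{if }n\equiv1\pmod4,\\ \sqrt2\,\Z&\text{if }n\equiv3\pmod4,\\ 4\Z&\text{if }n\equiv5\pmod8.\end{cases}
\end{equation}
By (a) and (b), it suffices to check this for $n\le B$. The first two cases follow from multiplicativity. If $n\equiv5\pmod8$, the primes dividing $n$ to an odd power include either one that is $5$ modulo $8$, or two that are $3$ modulo $4$. Since $a_\ell(\varphi)$ divides $a_{\ell^j}(\varphi)$ for odd $j$, the third case follows from \eqref{traces}.

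\section{From a newform to a trivial solution}

The $p$-adic representation of $\varphi$ lifting $\bar\rho$ is absolutely irreducible on $G_k$, because $E[p]$ is. In particular its traces do not all vanish outside $G_k$. By \eqref{shape}, the coefficient field of $\varphi$ is therefore $\Q(\sqrt2)$, and the representations attached to $\varphi$ and to its conjugate agree on $G_k$.

Let $A_\varphi$ be the abelian surface attached to $\varphi$. By Faltings' isogeny theorem, ${\rm End}_k(A_\varphi)\otimes\Q$ is a quaternion algebra. At a prime dividing $R$ the reduction is purely toric, so this algebra acts on a two-dimensional $\Q$-vector space and is split. Hence $A_\varphi$ is isogenous over $k$ to the square of an elliptic curve $E'$.

This curve has multiplicative reduction above $R$ and good reduction at the other odd primes. In particular it has no complex multiplication. Comparing traces gives $E'[p]\cong E[p]$. By \eqref{shape}, we also have
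\begin{equation}\label{two}
\#E'(\F_{\mathfrak l})\equiv2\pmod4\qquad\text{for }\mathfrak l\mid\ell,\quad\ell\equiv5\pmod8 .
\end{equation}
These properties hold for every curve in the $k$-isogeny class of $E'$.

Since $A_\varphi$ is simple over $\Q$, it is isogenous to the Weil restriction of $E'$. So there is a cyclic isogeny $\nu:E'\to\bar E'$ over $k$. If $\bar\nu\nu=[m]$, the endomorphism algebra of the Weil restriction is $\Q[T]/(T^2-m)$, and this must be $\Q(\sqrt2)$. Thus $m=\deg\nu=2r^2$ for some integer $r$, and $\bar\nu$ is the dual of $\nu$.

Factor $\nu$ into isogenies of degrees $r,2,r$. The dual of the last factor and the conjugate of the first have the same kernel, namely the subgroup of order $r$ of $\ker\bar\nu$. After replacing $E'$ by the target of the first factor, we may therefore assume that $\nu$ has degree $2$ and that $\bar\nu$ is its dual.

Write $E':Y^2=X^3+\alpha X^2+\beta X$, with $\ker\nu$ generated by $(0,0)$, and put
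$$w=\frac{\alpha^2-4\beta}{4\beta},\qquad\text{so that}\qquad j(E')=\frac{64(4w+1)^3}{w}.$$
The number $w$ is an invariant of the pair $(E',\ker\nu)$. The dual isogeny corresponds to the coefficients $(-2\alpha,\alpha^2-4\beta)$ and has invariant $1/w$. Hence $w\bar w=1$.

By \eqref{four} and \eqref{two}, both $\beta$ and $\alpha^2-4\beta$ are non-squares at almost all primes of degree one of $k$ at which $2$ is a non-square. By Chebotarev's theorem, both lie in $2k^{*2}=ik^{*2}$. Thus $-w$ is the square of an element of $k$, which necessarily has norm $1$. By Hilbert's Theorem 90,
$$w=-\bar\delta^2/\delta^2,\qquad\delta=U+iV,$$
with coprime integers $U,V$. Multiplying $\delta$ by a power of $i$ does not change $w$, so we may take $U,V\ge0$. Now
$$\frac{\alpha^2}{4\beta}=1+w=\frac{4iUV}{\delta^2},$$
and $\alpha\ne0$ because $E'$ has no complex multiplication. Since $\beta\in ik^{*2}$, the positive integer $UV$ is a square in $k$, hence in $\Z$. So $U=a^2$ and $V=b^2$ with $a,b$ coprime.

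This means that $w$ is the invariant of $E_{a,b}$, and so \emph{$E'$ is a quadratic twist of $E_{a,b}$}. Comparing the primes of potentially multiplicative reduction, we see that the odd primes dividing $a^4+b^4$ are exactly those dividing $R$. Moreover $E_{a,b}[p]$ is a quadratic twist of $E_{x,y}[p]$, so $ab\equiv xy\pmod2$ by Lemma \ref{parity}. Thus $a^4+b^4$ and $q$ have the same parity. We have proved:

\begin{teo}\label{general}
For every $s$ there is an effectively computable constant $C(s)$ with the following property. Let $q$ be a positive integer, let $R>1$ be the product of its odd prime divisors, and suppose that $2R$ has $s$ prime factors. Let $p>C(s)R^2\sqrt{\log R}$ be a prime such that $q$ is free of $p$-th powers. If $x^4+y^4=qz^p$ has a primitive solution, then there are coprime integers $a,b$ such that $a^4+b^4$ has exactly the same prime divisors as $q$.
\end{teo}

No criterion that depends only on the prime divisors of $q$ can exclude more coefficients: if such $a,b$ exist, the coefficient $a^4+b^4$ admits a solution for every $p$.

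\section{Prime coefficients}

When $R$ is a prime $\ell$, the condition in Theorem \ref{general} reads $a^4+b^4=\ell^m$ or $a^4+b^4=2\ell^m$, with $m\ge1$. Let us show that $m=1$.

Bennett, Ellenberg and Ng [BEN] proved that $X^4+Y^2=Z^n$ has no solution in coprime non-zero integers when $n\ge4$. This excludes $m\ge4$ in the first equation. The case $m=2$ is excluded by Fermat's theorem on $a^4+b^4=c^2$, and $m=3$ by the corresponding theorem on $a^4+b^4=c^3$ [C, Prop.\ 14.6.6]. In the second equation $a$ and $b$ are odd, and
$$(ab)^4+\Big(\frac{a^4-b^4}2\Big)^2=\ell^{2m}.$$
The terms are coprime and non-zero, so [BEN] gives $m=1$ again. The coefficients $q=2$ and $q=4$ are immediate, and we conclude:

\begin{teo}\label{primes}
There is an absolute, effectively computable constant $C$ with the following property. Let $q$ be a prime or twice a prime, and let $p>Cq^2\sqrt{\log q}$ be a prime. Then $x^4+y^4=qz^p$ has a primitive solution if and only if $q$ is a sum of two biquadrates.
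\end{teo}

So for $p$ in this range there are no solutions for any prime $q$ outside the sequence $2,17,97,257,337,641,881,\dots$, which has at most $\sqrt X$ terms up to $X$. This covers $q=41$ and every other prime $q\equiv9\pmod{16}$.

For such $q$, the equation $x^4+y^4=qz^n$ has only finitely many primitive solutions $(x,y,z,n)$ with $n\ge3$. Indeed, $n$ must be divisible by $4$ or by an odd prime below the bound. Each of these finitely many exponents allows only finitely many pairs $(x,y)$, by Darmon and Granville [DG]. Each pair allows only finitely many $n$, since $|z|>1$.

\medskip
Remark: Dieulefait asked whether a prime $q$ that is not a sum of two biquadrates can admit a solution with $p>13$. Theorem \ref{primes} bounds such a $p$ in terms of $q$, and one should not expect a bound independent of $q$. Given an odd prime $p$, choose an even $x_0$ with $\ord_{41}(x_0^4+1)=p$. The polynomial
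$$\big((x_0+2\cdot41^{p+1}T)^4+1\big)/41^p\in\Z[T]$$
is irreducible and has no fixed prime divisor. Each of its values $q$ admits a primitive solution with $z=41$. These values are $9$ modulo $16$, so they are not sums of two biquadrates. Bunyakovsky's conjecture predicts that infinitely many of them are prime; we do not prove this.

\medskip
Remark: The strongest natural statement is that, for every $q$ and all large $p$, every primitive solution of \eqref{eq} has $z=1$. We fall short of it in two ways. For general composite $q$, we do not show that $a^4+b^4$ equals $q$ in Theorem \ref{general}. For a prime $q=a^4+b^4$, we show that $E_{x,y}[p]$ is a quadratic twist of $E_{a,b}[p]$, but deducing $z=1$ from this would require a statement of Frey--Mazur type.

\section{Bibliography}

\noindent[BD] Bennett, M., Dahmen, S., {\it Klein forms and the generalized superelliptic equation}, Ann. of Math. 177 (2013), 171--239

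\smallskip\noindent[BEN] Bennett, M., Ellenberg, J., Ng, N., {\it The Diophantine equation $A^4+2^\delta B^2=C^n$}, Int. J. Number Theory 6 (2010), 311--338

\smallskip\noindent[BK] Brumer, A., Kramer, K., {\it The conductor of an abelian variety}, Compositio Math. 92 (1994), 227--248

\smallskip\noindent[C] Cohen, H., {\it Number Theory, Vol. II: Analytic and Modern Tools}, Graduate Texts in Math. 240, Springer, 2007

\smallskip\noindent[Da] Darmon, H., {\it The equation $x^4-y^4=z^p$}, C. R. Math. Rep. Acad. Sci. Canada 15 (1993), 286--290

\smallskip\noindent[Db] D\k{a}browski, A., {\it On the integers represented by $x^4-y^4$}, Bull. Austral. Math. Soc. 76 (2007), 133--136

\smallskip\noindent[DG] Darmon, H., Granville, A., {\it On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543

\smallskip\noindent[Di] Dieulefait, L., {\it Solving diophantine equations $x^4+y^4=qz^p$}, Acta Arith. 117 (2005), 207--211; arXiv:math/0304430

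\smallskip\noindent[DS] Deligne, P., Serre, J.-P., {\it Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 507--530

\smallskip\noindent[E] Ellenberg, J., {\it Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004), 763--787

\smallskip\noindent[K] Kraus, A., {\it Majorations effectives pour l'\'equation de Fermat g\'en\'eralis\'ee}, Canad. J. Math. 49 (1997), 1139--1161

\smallskip\noindent[KW] Khare, C., Wintenberger, J.-P., {\it Serre's modularity conjecture (I), (II)}, Invent. Math. 178 (2009), 485--504, 505--586

\smallskip\noindent[R] Ribet, K., {\it Abelian varieties over $\Q$ and modular forms}, in Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004, 241--261

\smallskip\noindent[RG] Ratcliffe, A., Grechuk, B., {\it Generalised Fermat equation: a survey of solved cases}, arXiv:2412.11933

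\smallskip\noindent[Se] Serre, J.-P., {\it Sur les repr\'esentations modulaires de degr\'e 2 de ${\rm Gal}(\bar\Q/\Q)$}, Duke Math. J. 54 (1987), 179--230

\smallskip\noindent[So] Soundararajan, K., {\it Quantum unique ergodicity for $\SL_2(\Z)\backslash\mathbb H$}, Ann. of Math. 172 (2010), 1529--1538

\smallskip\noindent[ST] Serre, J.-P., Tate, J., {\it Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517

\smallskip\noindent[St] Sturm, J., {\it On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, 1987, 275--280

\end{document}
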